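\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbb{F}}
\def\cFp{{\mathcal F}_p}
\def\w{{\omega}}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}

\begin{document}
\title[A short proof of Usefi's theorem]{A short proof of Usefi's theorem on restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional $p$-nilpotent restricted Lie algebra over a perfect field. Usefi proved that the restricted enveloping algebra $u(L)$ determines $\bar L=L/(L'^p+\gamma_3(L))$. We give a short proof by showing that every surjection $u(H)\to u(L)$ gives rise to a surjection $\bar H\to \bar L$. The only results quoted are Engel's Theorem and the Poincar\'e-Birkhoff-Witt Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ and $H$ be restricted Lie algebras over a field $\F$ of characteristic $p>0$, and suppose that their restricted enveloping algebras $u(L)$ and $u(H)$ are isomorphic $\F$-algebras. The restricted isomorphism problem is to decide what $L$ and $H$ must have in common, and an invariant that they always share is said to be \emph{determined}. The model for this question is the modular isomorphism problem for finite $p$-groups, surveyed in \cite{M}. The part of finite $p$-groups is played by the class $\cFp$ of finite-dimensional $p$-nilpotent restricted Lie algebras.

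In neither setting is the isomorphism type determined in general. Counterexamples were found by Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} among $2$-groups, and by Garc\'ia-Mart\'inez \cite{GM} in $\cFp$ over every field of positive characteristic. On the positive side, Sandling \cite{S} showed that $\F_pG$ determines $G/G'^p\gamma_3(G)$ for every finite $p$-group $G$. Usefi \cite{U10} proved the Lie analogue, see also the survey \cite{U14}: if $L\in\cFp$ and $\F$ is perfect, then
$$
\bar L=L/(L'^p+\gamma_3(L))
$$
is determined. Here $L'=[L,L]$, $\gamma_3(L)=[L',L]$, and $L'^p$ is the restricted subalgebra generated by the $p$-th powers of the elements of $L'$. The purpose of this note is to give a simpler proof of this theorem.

The proof in \cite{U10}, which is the only one we know of, has two parts. The first constructs an ideal complement to $\bar L$ in a quotient of the augmentation ideal of $u(L)$. This is the counterpart of a normal complement in the unit group of a group algebra, compare \cite{Jo,S}. The second part shows that an isomorphism $u(L)\to u(H)$ carries this ideal to a complement of $\bar H$. It relies on a separate solution of the abelian case, a proof that $\dim\bar L$ is determined, the invariance of the graded Lie algebra of the dimension subalgebras, and the weighted bases of Riley and Shalev \cite{RSh} for the powers of the augmentation ideal.

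We keep the idea of the first part: our Lemma \ref{complement} is a version of \cite[Lemmas 3.5 and 3.6]{U10}, and projecting along the complement is also taken from there. Our observation is that the second part, with everything it relies on, can be dispensed with. Apart from scalars, the complement lies in the square of the augmentation ideal. The projection therefore takes generators to generators, and so maps $H$ \emph{onto} $\bar L$. Injectivity then follows by symmetry. Thus no invariant has to be determined in advance, and the abelian case becomes a special case rather than a prerequisite. The argument also proves more, since it applies to surjections.

\begin{thmm}
Let $L$ and $H$ be restricted Lie algebras over a perfect field, with $L\in\cFp$.
\begin{enumerate}
\item If the algebra $u(L)$ is a homomorphic image of $u(H)$, then the restricted Lie algebra $\bar L$ is a homomorphic image of $\bar H$.
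\item {\rm (Usefi)} If $u(L)\cong u(H)$, then $\bar L\cong\bar H$.
\end{enumerate}
\end{thmm}

\section{Preliminaries}

Our reference for the basic theory is \cite{J}. An associative algebra is regarded as a restricted Lie algebra under $[a,b]=ab-ba$ and $a\mapsto a^p$. In any restricted Lie algebra, $(a+b)^p-a^p-b^p$ is a linear combination of commutators of length $p$ in $a$ and $b$. Hence a Lie subalgebra is restricted as soon as it contains the $p$-th powers of a spanning set.

Let $z_1,\ldots,z_n$ be an ordered basis of $L$. The Poincar\'e-Birkhoff-Witt (PBW) Theorem says that the \emph{PBW monomials} $z_1^{a_1}\cdots z_n^{a_n}$, where $0\leq a_i<p$, form a basis of $u(L)$. The \emph{degree} of such a monomial is $\sum a_i$. In particular, $L\subseteq u(L)$ and $\dim u(L)=p^{\dim L}$. We write $\w(L)=Lu(L)$ for the augmentation ideal, so that $u(L)=\F\oplus\w(L)$.

We need two standard facts, and we include their proofs. The first combines the nilpotence of $\w(L)$, see \cite{RSh}, with the usual criterion for generating a nilpotent algebra, see for instance \cite[Section 2]{MS}.

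\begin{lem}\label{generate}
Let $L\in\cFp$. Then $\w(L)$ is nilpotent. Moreover, if $K$ is a restricted subalgebra of $L$ such that $\w(L)=K+\w^2(L)$, then $K=L$.
\end{lem}

\begin{proof}
The elements of $L$ act nilpotently on $u(L)$ by left multiplication. By Engel's Theorem they are all strictly triangular in a suitable basis, so $\w(L)$ is nilpotent. Let $A$ be the image of $u(K)$ in $u(L)$. Expanding $(K+\w^2(L))^n$ gives $\w^n(L)\subseteq A+\w^{n+1}(L)$, for every $n\geq1$. Hence $A=u(L)$, and so $p^{\dim K}\geq p^{\dim L}$.
\end{proof}

Note that $\bar L$ is the largest quotient of $L$ that satisfies the identities
\begin{equation}\tag{$*$}\label{star}
[[x,y],z]=0,\qquad [x,y]^p=0.
\end{equation}
These say that the derived subalgebra is central and has zero $p$-map. The second fact is the Jordan form of a nilpotent semilinear map.

\begin{lem}\label{basis}
Suppose that $\F$ is perfect and $L\in\cFp$ satisfies \eqref{star}. Then $L$ has a basis $X$ modulo $L'$ such that $x^p\in X\cup L'$ for every $x\in X$, and no element of $X$ is the $p$-th power of two different elements of $X$.
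\end{lem}

\begin{proof}
The $p$-map induces a semilinear map on $L/L'$. So the sets $L_k=\{x\in L\mid x^{p^k}\in L'\}$ form a chain of subspaces $L'=L_0\subseteq\cdots\subseteq L_s=L$. Let $k\geq1$. If $x_1,\ldots,x_r\in L_{k+1}$ are linearly independent modulo $L_k$, then $x_1^p,\ldots,x_r^p\in L_k$ are linearly independent modulo $L_{k-1}$. Indeed, since $\F$ is perfect, every linear combination of the $x_i^p$ has the form
$$
\sum\alpha_i^px_i^p\equiv\Big(\sum\alpha_ix_i\Big)^p\pmod{L'},
$$
and this lies in $L_{k-1}$ only if $\sum\alpha_ix_i\in L_k$. Now choose a basis $X_s$ of $L_s$ modulo $L_{s-1}$ and, for $k=s-1,\ldots,1$, extend $\{x^p\mid x\in X_{k+1}\}$ to a basis $X_k$ of $L_k$ modulo $L_{k-1}$. Take $X=X_1\cup\cdots\cup X_s$.
\end{proof}

\section{The quotient $L/(L'^p+\gamma_3(L))$}

\begin{lem}\label{complement}
Suppose that $\F$ is perfect and $L\in\cFp$ satisfies \eqref{star}. Then $u(L)=L\oplus E$, for some restricted Lie ideal $E$ of $u(L)$ contained in $\F+\w^2(L)$.
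\end{lem}

\begin{proof}
Take $X$ as in Lemma \ref{basis} and a basis $Y$ of $L'$, and order the basis $X\cup Y$ of $L$ in any way. Let $E$ be the span of the PBW monomials of degree different from $1$. Then $u(L)=L\oplus E$ and $E\subseteq\F+\w^2(L)$.

Since $L'$ is central, $J=L'\w(L)$ is a two-sided ideal of $u(L)$. Each $y\in Y$ is central and has $y^p=0$, so its product with a PBW monomial of degree $d\geq 1$ is either zero or a PBW monomial of degree $d+1$. Thus $J\subseteq E$. Furthermore, \emph{modulo $J$, a product of three or more elements of $L$ does not depend on the order of the factors.} Indeed, interchanging adjacent factors $a$ and $b$ changes it by $[a,b]$ times the product of the remaining factors.

Now let $m=z_1^{a_1}\cdots z_r^{a_r}$ be a PBW monomial of degree at least $2$, where $1\leq a_i<p$. By the last remark, $m$ commutes modulo $J$ with $L$, and hence with $u(L)$. So $[E,u(L)]\subseteq J\subseteq E$, and it remains to check that $m^p\in E$. The same remark gives
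$$
m^p\equiv(z_1^p)^{a_1}\cdots(z_r^p)^{a_r}\pmod J,
$$
where the factors on the right may be taken in any order. If some $z_i^p$ lies in $L'$, then this product lies in $J$, because $\sum a_i\geq2$. Otherwise, the $z_i^p$ are distinct elements of $X$, by Lemma \ref{basis}, and the product, suitably ordered, is a PBW monomial of the same degree as $m$. In both cases $m^p\in E$.
\end{proof}

\begin{proof}[Proof of the Theorem]
(1) Let $\varphi:u(H)\to u(L)$ be a surjective algebra homomorphism. After composing it with the natural surjection $u(L)\to u(\bar L)$, we may assume that $L=\bar L$. Let $E$ be as in Lemma \ref{complement}. The projection $\pi:u(L)\to L$ along $E$ is a homomorphism of restricted Lie algebras, so $K=\pi\varphi(H)$ is a restricted subalgebra of $L$. We have
$$
\varphi(H)\subseteq K+E\subseteq\F+K+\w^2(L).
$$
The right-hand side is an associative subalgebra of $u(L)$, and $\varphi(H)$ generates $u(L)$. Hence $\w(L)=K+\w^2(L)$, and $K=L$ by Lemma \ref{generate}. Thus $\pi\varphi$ maps $H$ onto $L$. Since $L$ satisfies \eqref{star}, this map factors through $\bar H$.

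(2) By Lemma \ref{generate}, the finite-dimensional algebra $u(H)\cong u(L)$ has a nilpotent ideal of codimension $1$. This ideal maps to zero in $u(H)/\w(H)=\F$, so it equals $\w(H)$. Hence $H\in\cFp$. By (1), each of $\bar L$ and $\bar H$ maps onto the other. Both are finite-dimensional, so these maps are isomorphisms.
\end{proof}

Perfectness was used only in Lemma \ref{basis}. We close with an example showing that the Theorem fails over every imperfect field, even for abelian $L$.

\begin{eg}
Suppose that $a\in\F$ is not a $p$-th power. For $\lambda\in\{0,a\}$, let $M_\lambda\in\cFp$ be abelian with basis $x,x^p,x^{p^2},y,z$, where
$$
x^{p^3}=0,\qquad y^p=ax^p,\qquad z^p=\lambda x^{p^2}.
$$
In both enveloping algebras we have $(x^{p-1}y)^p=ax^{p^2}$. So fixing $x$ and $y$ and sending $z$ to $z-x^{p-1}y$ defines an isomorphism $u(M_0)\to u(M_a)$. On the other hand,
$$
(\alpha x+\beta y+\gamma x^p+\delta z+\epsilon x^{p^2})^p=(\alpha^p+a\beta^p)x^p+(\gamma^p+\lambda\delta^p)x^{p^2}.
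$$
Hence the kernel of the $p$-map has dimension $2$ in $M_0$ and dimension $1$ in $M_a$, and so $M_0\not\cong M_a$.
\end{eg}

\end{document}
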